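\documentclass[10pt, a4paper, leqno]{amsart}
\usepackage{amsfonts, amssymb, amsmath, amsthm}
\usepackage[vmargin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{case}{Case}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{{\mathbb R}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\abs}[1]{\lvert #1 \rvert}

\title[Semi-classical Choquard states under an obstacle]{Semi-classical states for the Choquard equation by minimization under an obstacle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

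\begin{abstract}
We give a short proof of the theorem of Moroz and Van Schaftingen on positive solutions of
\[
 -\eps^2 \Delta u_\eps + V u_\eps = \eps^{-\alpha}\bigl(I_\alpha \ast \abs{u_\eps}^p\bigr)\abs{u_\eps}^{p-2}u_\eps \quad\text{in \(\R^N\)}
\]
that concentrate at a local minimum of \(V\) as \(\eps \to 0\). Here \(N \ge 1\), \(2 \le p < (N+\alpha)/(N-2)_+\), and the continuous potential \(V \ge 0\) may vanish, decay or be unbounded. The solution minimizes a coercive functional below an explicit obstacle, which it does not touch. The proof needs no penalization, minimax theorem or regularity bootstrap. The hypotheses are the original ones, except when \(N = 3\), \(p = 2\) and \(\alpha < 1\). In that range we show that the original statement fails, and we prove it under the assumption \(\liminf_{\abs{x}\to\infty} V(x)\abs{x}^2 > 0\).
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and results}

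\subsection{Introduction}
This paper concerns the Choquard equation
\begin{equation}
\tag{$\mathcal{P}_\eps$}\label{eqP}
 -\eps^2 \Delta u_\eps + V u_\eps = \eps^{-\alpha}\bigl(I_\alpha \ast \abs{u_\eps}^p\bigr)\abs{u_\eps}^{p-2}u_\eps \quad\text{in \(\R^N\)}
\end{equation}
for small \(\eps > 0\). The external potential \(V\) is continuous and nonnegative, and \(I_\alpha(x) = A_\alpha \abs{x}^{\alpha-N}\) is the Riesz kernel of order \(\alpha \in (0,N)\), with the usual normalization, for which \(I_\alpha = I_{\alpha/2} \ast I_{\alpha/2}\). When \(N = 3\) and \(\alpha = p = 2\), the equation models a polaron at rest and is also known as the Schr\"odinger--Newton equation; see the survey \cite{Guide}.

In that three-dimensional case, solutions concentrating at critical points of \(V\) were obtained through a Lyapunov--Schmidt reduction by J.\thinspace Wei and M.\thinspace Winter \cite{WW} and, for slowly decaying potentials, by S.\thinspace Secchi \cite{Secchi2010}. A variational construction at local minima is due to S.\thinspace Cingolani, S.\thinspace Secchi and M.\thinspace Squassina \cite{CSS}.

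V.\thinspace Moroz and J.\thinspace Van Schaftingen \cite{MVS} treated all dimensions, all subcritical \(p \ge 2\) and potentials that may decay fast or have compact support. They introduced for this purpose a nonlocal version of the penalization of M.\thinspace del Pino and P.\thinspace Felmer \cite{dPF}, which Y.\thinspace Deng, S.\thinspace Peng and X.\thinspace Yang later adapted to the fractional Laplacian \cite{DPY}. S.\thinspace Cingolani and K.\thinspace Tanaka \cite{CT} replaced penalization by a deformation argument. Their result covers general nonlinearities and exponents \(p < 2\), but it requires \(N \ge 3\) and \(0 < \inf V \le \sup V < \infty\). The recent reduction method for \(p < 2\) in \cite{Secchi2026} also needs \(V\) to lie between two positive constants.

Our purpose is to prove the existence and concentration results of \cite[theorems 1 and 6]{MVS} by direct minimization. Statements of \cite{MVS} are quoted from the arXiv version.

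The space \(H^1_V(\R^N)\) is the completion of \(C^\infty_c(\R^N)\) for the norm \((\int \abs{\nabla u}^2 + V u^2)^{1/2}\). By a \emph{potential well} we mean a bounded open set \(\Lambda \subset \R^N\) with
\[
 0 < \inf_\Lambda V < \inf_{\partial\Lambda} V.
\]
We say that a family \((u_\eps)\) \emph{concentrates in \(\Lambda\)} when there are points \(a_\eps \in \Lambda\) such that, for each \(\rho > 0\),
\begin{equation}\label{eqConc}
\begin{gathered}
 \lim_{\eps\to0} V(a_\eps) = \inf_\Lambda V, \qquad
 \liminf_{\eps\to0} \eps^{-N}\int_{B_{\eps\rho}(a_\eps)} \abs{u_\eps}^2 > 0,\\
 \lim_{\substack{R\to\infty\\ \eps\to0}} \norm{u_\eps}_{L^\infty(\R^N\setminus B_{\eps R}(a_\eps))} = 0.
\end{gathered}
\end{equation}

\subsection{The locally linear case $p=2$}

\begin{theorem}\label{thmLinear}
Suppose that \(N \ge 1\), \((N-4)_+ < \alpha < N\), \(p = 2\), \(V \in C(\R^N;[0,\infty))\), and that one of the following holds:
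\begin{enumerate}
\item[(a)] \(\alpha \ge N-2\) and \(\inf_{x\in\R^N} V(x)(1+\abs{x}^{N-\alpha}) > 0\);
\item[(b)] \(\alpha < N-2\) and \(N \ge 4\);
\item[(c)] \(\alpha < N-2\), \(N = 3\) and \(\liminf_{\abs{x}\to\infty} V(x)\abs{x}^2 > 0\).
\end{enumerate}
Then for every potential well \(\Lambda\) there are positive solutions \(u_\eps \in H^1_V(\R^N)\) of \eqref{eqP}, defined for all small \(\eps > 0\), which concentrate in \(\Lambda\).
\end{theorem}

This is \cite[theorem 1]{MVS} with one difference: that statement puts no condition on \(V\) at infinity in case (c). The range \(N = 3\), \(p = 2\), \(\alpha < 1\) belongs to none of the three cases in the proof of \cite[proposition 4.3]{MVS}, and some condition is indeed necessary there.

\begin{theorem}\label{thmNonexistence}
Suppose that \(N = 3\), \(0 < \alpha < 1\), \(p = 2\) and \(V \in C(\R^3;[0,\infty))\). If \(V(x)\abs{x}^2 \to 0\) as \(\abs{x} \to \infty\), then \eqref{eqP} has no positive solution, for any \(\eps > 0\).
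\end{theorem}

For instance, the potential
\[
 V(x) = \bigl(1 + 3\min(\abs{x},1)\bigr)\bigl(1+\abs{x}^2\bigr)^{\frac{\alpha-3}{2}}, \qquad 0 < \alpha < 1,
\]
has the well \(B_1 \subset \R^3\) and satisfies both alternative hypotheses of \cite[theorem 1]{MVS}, yet theorem~\ref{thmNonexistence} applies to it. The obstruction itself is known. For compactly supported \(V\) it follows from a Liouville theorem of Moroz and Van Schaftingen \cite[theorem 1]{MVSLiouville}, and its fractional analogue is \cite[theorem 1.2]{DPY}. We include the short proof in section~\ref{sectNonexistence}.

\subsection{The locally superlinear case $p>2$}
For \(p > 2\) we obtain \cite[theorem 6]{MVS} unchanged. Quotients by \((N-2)_+\) are read as \(+\infty\) when \(N \le 2\).

\begin{theorem}\label{thmSuperlinear}
Suppose that \(N \ge 1\), \((N-4)_+ < \alpha < N\), \(2 < p < \frac{N+\alpha}{(N-2)_+}\), \(V \in C(\R^N;[0,\infty))\), and that
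\[
 p > 1 + \frac{\max(\alpha, 1+\frac{\alpha}{2})}{(N-2)_+}
 \qquad\text{or}\qquad
 \liminf_{\abs{x}\to\infty} V(x)\abs{x}^2 > 0.
\]
Then the conclusion of theorem~\ref{thmLinear} holds.
\end{theorem}

\subsection{Discussion of the obstacle method}
We leave the nonlinearity as it is and restrict the competitors. After rescaling, we minimize
\[
 \int_{\R^N} \bigl(\abs{\nabla v}^2 + V(\eps\,\cdot)\,v^2\bigr) - c\Bigl(\int_{\R^N} \bigl(I_\alpha\ast\abs{v}^p\bigr)\abs{v}^p\Bigr)^{\frac{1}{2p}}
\]
among the functions with \(\abs{v} \le \psi_\eps\). The obstacle \(\psi_\eps\) is very large near the bottom of the well and very small outside the well. It serves three purposes.

First, it dominates minimizing sequences, so that Lebesgue's theorem provides a minimizer. This replaces the Stein--Weiss and Hardy inequalities, the weighted compact embeddings, the Palais--Smale condition and the mountain pass lemma in \cite{MVS}.

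Second, the minimizer is a subsolution that is bounded from the outset, so uniform estimates follow from the mean value inequality. A single weak limit then gives concentration. We need no bootstrap, no energy bound for several peaks, no Liouville theorem in a half-space and no result on the limiting equation.

Third, half of the obstacle is a barrier. The constraint already controls the tail of the nonlocal term, so the ordinary weak maximum principle takes the place of a nonlocal comparison principle. It yields \(v \le \psi_\eps/2\). Hence the constraint is inactive and a multiple of \(v\) solves the equation.

Several ingredients come from earlier work. The idea of shaping the auxiliary problem on a small power-like supersolution, and the three regimes for its exponent, are from \cite[section 4.3]{MVS}; the smooth profile that we use also appears in \cite{DPY}. For the local Schr\"odinger equation, J.\thinspace Byeon and Z.-Q.\thinspace Wang \cite{BW} minimized under an \emph{integral} constraint outside the well and showed that it is inactive. Minimization under a pointwise constraint is the variational form of Perron's method \cite[theorem I.2.4]{Struwe}, although our obstacle is not a supersolution at the bottom of the well. Functionals of the type ``quadratic form minus norm'' were used for eigenvalue problems by G.\thinspace Auchmuty \cite{Auchmuty}.

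\section{The obstacle problem}

In sections 2--4 we assume that \(2 \le p < \frac{N+\alpha}{(N-2)_+}\), which for \(p = 2\) means \(\alpha > N-4\). We fix a potential well \(\Lambda\) and put
\[
 m = \inf_\Lambda V, \qquad q = \frac{2Np}{N+\alpha}.
\]
Then
\begin{equation}\label{eqq}
 2 \le p < q \qquad\text{and}\qquad (N-2)q < 2N.
\end{equation}
The letters \(c\) and \(C\) stand for positive constants independent of \(\eps\), and \(\norm{\cdot}_s\) is the norm of \(L^s(\R^N)\).

\subsection{Function spaces and inequalities}
We work in the variable \(y = x/\eps\). Set \(V_\eps(y) = V(\eps y)\) and
\[
 \norm{v}_\eps^2 = \int_{\R^N} \abs{\nabla v}^2 + V_\eps v^2, \qquad
 \norm{v}_*^2 = \int_{\R^N} \abs{\nabla v}^2 + m v^2.
\]
The map \(u \mapsto u(\eps\,\cdot)\) identifies \(H^1_V(\R^N)\) with the completion \(E_\eps\) of \(C^\infty_c(\R^N)\) for \(\norm{\cdot}_\eps\). Because \(V \ge m\) on \(\Lambda\), the Poincar\'e inequality embeds \(E_\eps\) continuously in \(H^1_{\mathrm{loc}}(\R^N)\). The Hilbert space \(E_\eps\) contains the compactly supported functions of \(H^1(\R^N)\). If \(v \in E_\eps\), then \(\abs{v} \in E_\eps\), with the same norm.

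The Hardy--Littlewood--Sobolev inequality \cite[theorem 4.3]{LL} states that
\begin{equation}\label{eqHLS}
 \norm{I_\alpha \ast f}_{\frac{2N}{N-\alpha}} \le C \norm{f}_{\frac{2N}{N+\alpha}}.
\end{equation}
Consequently the functional
\[
 \D(v) = \int_{\R^N} \bigl(I_\alpha\ast\abs{v}^p\bigr)\abs{v}^p
\]
satisfies \(\D(v) \le C\norm{v}_q^{2p}\) and is of class \(C^1\) on \(L^q(\R^N)\), with derivative \(2p(I_\alpha\ast\abs{v}^p)\abs{v}^{p-2}v\) in \(L^{q/(q-1)}(\R^N)\). We define
\[
 S = \inf_{v \in H^1(\R^N)\setminus\{0\}} \frac{\norm{v}_*^{2p}}{\D(v)}, \qquad
 \cN(v) = \bigl(S\,\D(v)\bigr)^{\frac{1}{2p}}.
\]
By \eqref{eqq} and the Sobolev inequality, \(S > 0\). Thus
\begin{equation}\label{eqN}
 \cN(v) \le C\norm{v}_q \qquad\text{and}\qquad \sup_{\norm{v}_* = 1} \cN(v) = 1.
\end{equation}
Since \(\D(v)^{1/(2p)} = \norm{(I_{\alpha/2}\ast\abs{v}^p)^{1/p}}_{2p}\), two applications of Minkowski's inequality show that \(\cN\) is a norm, as observed in \cite[proposition 2.1]{MMVS}.

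All our uniform estimates come from the next lemma.

\begin{lemma}[Two pointwise inequalities]
Let \(v \in L^q(\R^N)\cap L^\infty(\R^N)\) be nonnegative and let \(r > 0\). For every \(y \in \R^N\),
\begin{equation}\label{eqRiesz}
 (I_\alpha\ast v^p)(y) \le C r^\alpha \norm{v}_{L^\infty(B_r(y))}^p + C r^{-\frac{N-\alpha}{2}}\norm{v}_q^p.
\end{equation}
If \(-\Delta v \le L\) in the sense of distributions for a constant \(L \ge 0\), then at every Lebesgue point \(y\) of \(v\),
\begin{equation}\label{eqMean}
 v(y) \le \frac{1}{\abs{B_r}}\int_{B_r(y)} v + L r^2 \le C r^{-\frac Nq}\norm{v}_{L^q(B_r(y))} + L r^2.
\end{equation}
The constant \(C\) depends only on \(N\), \(\alpha\) and \(p\).
\end{lemma}

\begin{proof}
For \eqref{eqRiesz}, split the convolution at \(\partial B_r(y)\) and apply H\"older's inequality outside the ball, with exponents \(\frac{2N}{N-\alpha}\) and \(\frac{2N}{N+\alpha} = \frac qp\). For \eqref{eqMean}, apply the mean value inequality to the subharmonic function \(v + \frac{L}{2N}\abs{\,\cdot - y}^2\), and then H\"older's inequality.
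\end{proof}

\subsection{Definition of the obstacle}
Let
\[
 \tau_\eps = e^{-1/\sqrt{\eps}}.
\]
The obstacle is built on a \emph{profile} \(w\), independent of \(\eps\), with two properties:
\begin{enumerate}
\item[\((w_1)\)] \(w \in C^2(\R^N)\cap L^q(\R^N)\), \(0 < w \le 1\), and \(w(x) \to 0\) as \(\abs{x}\to\infty\);
\item[\((w_2)\)] for every \(\kappa > 0\), if \(\eps\) is small enough, then
\[
 -\eps^2\Delta w + Vw \ge \kappa\,\eps^{N-\alpha}\tau_\eps^{p-2}\,(I_\alpha\ast w^p)\,w^{p-1} \quad\text{in \(\R^N\)}.
\]
\end{enumerate}
An explicit profile is given in proposition~\ref{propProfile}. That is the only place where the hypotheses on \(V\) away from the well are used.

The set \(M = \{x \in \bar\Lambda : V(x) = m\}\) is a nonempty compact subset of \(\Lambda\). Choose an open neighbourhood \(U\) of \(M\) and \(\eta \in C^\infty_c(\Lambda;[0,1])\) with \(\eta = 1\) on \(U\). We write \(U_\eps = \eps^{-1}U\) and \(\Lambda_\eps = \eps^{-1}\Lambda\). The \emph{obstacle} is
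\[
 \psi_\eps(y) = \tau_\eps^{\,1-2\eta(\eps y)}\,w(\eps y).
\]
It is positive, belongs to \(C^2(\R^N) \cap L^q(\R^N)\) and vanishes at infinity. Moreover,
\begin{equation}\label{eqPsi}
 \psi_\eps \ge c/\tau_\eps \quad\text{on \(U_\eps\)}, \qquad
 \psi_\eps = \tau_\eps w(\eps\,\cdot) \le \tau_\eps \quad\text{outside \(\eps^{-1}\supp\eta\)}.
\end{equation}
We shall minimize
\[
 \F_\eps(v) = \norm{v}_\eps^2 - 2\cN(v) \qquad\text{over}\qquad K_\eps = \{v \in E_\eps : \abs{v} \le \psi_\eps\}.
\]

\subsection{Existence of a minimizer}
From now on, a \emph{test function} is a bounded, compactly supported element of \(H^1(\R^N)\). Differential inequalities are tested against nonnegative test functions.

\begin{proposition}[Solution of the obstacle problem]\label{propExistence}
For every \(\eps > 0\), the functional \(\F_\eps\) has a nonnegative minimizer \(v_\eps \ne 0\) in \(K_\eps\). With \(\lambda_\eps = S\,\cN(v_\eps)^{1-2p}\), it satisfies
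\begin{equation}\tag{$\mathcal{O}_\eps$}\label{eqO}
 -\Delta v_\eps + V_\eps v_\eps \le f_\eps := \lambda_\eps\,(I_\alpha\ast v_\eps^p)\,v_\eps^{p-1} \quad\text{in \(\R^N\)}.
\end{equation}
If \(v_\eps \le \psi_\eps/2\), then \eqref{eqO} is an equality.
\end{proposition}

\begin{proof}
On \(K_\eps\) we have \(\cN \le \cN(\psi_\eps) < \infty\), so a minimizing sequence is bounded in \(E_\eps\). A subsequence converges weakly in \(E_\eps\) and, by Rellich's theorem, almost everywhere. It is dominated by \(\psi_\eps\), hence it also converges in \(L^q(\R^N)\). The limit is therefore a minimizer, and so is its absolute value \(v_\eps\). We have \(v_\eps \ne 0\), because \(\F_\eps(t\varphi) < 0\) for \(\varphi \in C^\infty_c(\R^N)\setminus\{0\}\) and small \(t > 0\).

Let \(\varphi \ge 0\) be a test function. As \(\psi_\eps\) has a positive minimum on \(\supp\varphi\), the function \(v_\eps - t\varphi\) lies in \(K_\eps\) for small \(t > 0\). Differentiating \(\F_\eps(v_\eps - t\varphi)\) at \(t = 0\) gives \eqref{eqO}. If \(v_\eps \le \psi_\eps/2\), small negative values of \(t\) are allowed too.
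\end{proof}

\section{Asymptotics of solutions of the obstacle problem}

\subsection{Limit of the energy}
Put \(\tilde v_\eps = (v_\eps - \tau_\eps)_+\). By \eqref{eqPsi}, this function vanishes outside \(\eps^{-1}\supp\eta\), and on that set \(V_\eps \ge m\). Hence \(\tilde v_\eps \in H^1(\R^N)\) and
\begin{equation}\label{eqCore}
 \norm{\tilde v_\eps}_* \le \norm{v_\eps}_\eps.
\end{equation}
Since \(w\) has a positive minimum on \(\supp\eta\), the remainder satisfies
\begin{equation}\label{eqTail}
 0 \le v_\eps - \tilde v_\eps \le \min(\tau_\eps,\psi_\eps) \le C\tau_\eps w(\eps\,\cdot), \qquad
 \norm{v_\eps - \tilde v_\eps}_q \le C\tau_\eps\eps^{-\frac Nq} \to 0.
\end{equation}

\begin{lemma}[Limit of the energy]\label{lemEnergy}
As \(\eps\to0\),
\[
 \norm{\tilde v_\eps}_* \to 1, \qquad \cN(\tilde v_\eps) \to 1, \qquad \lambda_\eps \to S.
\]
In particular, \(\norm{\tilde v_\eps}_p\) and \(\norm{v_\eps}_q\) remain bounded.
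\end{lemma}

\begin{proof}
Take \(a \in M\) and \(\varphi \in C^\infty_c(\R^N)\) with \(\norm{\varphi}_* = 1\). For small \(\eps\), the function \(\varphi(\cdot - a/\eps)\) is supported in \(U_\eps\) and belongs to \(K_\eps\) by \eqref{eqPsi}. By continuity of \(V\),
\[
 \F_\eps(v_\eps) \le \F_\eps\bigl(\varphi(\cdot - a/\eps)\bigr) \to 1 - 2\cN(\varphi).
\]
By \eqref{eqN} and density, \(\cN(\varphi)\) can be arbitrarily close to \(1\), so \(\limsup_{\eps\to0}\F_\eps(v_\eps) \le -1\). Now \eqref{eqCore}, the triangle inequality for \(\cN\) and \eqref{eqTail} give
\[
 \bigl(\norm{\tilde v_\eps}_* - 1\bigr)^2 + 2\bigl(\norm{\tilde v_\eps}_* - \cN(\tilde v_\eps)\bigr)
 \le 1 + \F_\eps(v_\eps) + 2\cN(v_\eps - \tilde v_\eps) \le o(1).
\]
Both terms on the left are nonnegative, which proves the first two limits. By \eqref{eqTail} also \(\cN(v_\eps) \to 1\), so \(\lambda_\eps \to S\). The last assertion follows from \eqref{eqq}, the Sobolev inequality and \eqref{eqTail}.
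\end{proof}

\subsection{Uniform bounds}

\begin{lemma}[Uniform bounds]\label{lemUniform}
For small \(\eps\), one has \(c \le \norm{v_\eps}_\infty \le C\) and \(-\Delta v_\eps \le C\) in \(\R^N\).
\end{lemma}

\begin{proof}
The number \(A = \norm{v_\eps}_\infty\) is positive, and it is finite thanks to the obstacle. With \(r = A^{-q/N}\), both terms on the right of \eqref{eqRiesz} are at most \(CA^{q-p}\), because \(\alpha q/N = 2p - q\). As \(V \ge 0\), it follows from \eqref{eqO} that
\[
 -\Delta v_\eps \le CA^{q-1}.
\]
We apply \eqref{eqMean} with \(r = tA^{-q/N}\) and take the supremum over \(y\):
\[
 A \le C t^{-\frac Nq}A + Ct^2A^{q-1-\frac{2q}{N}}.
\]
Fixing \(t\) so large that the first term on the right is at most \(A/2\), we find \(1 \le CA^{q-2-2q/N}\). The exponent is negative by \eqref{eqq}. Thus \(A \le C\) and \(-\Delta v_\eps \le C\).

The lower bound follows from lemma~\ref{lemEnergy}, since
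\[
 c \le \cN(\tilde v_\eps)^q \le C\norm{\tilde v_\eps}_q^q \le CA^{q-2}\norm{\tilde v_\eps}_2^2 \le CA^{q-2}. \qedhere
\]
\end{proof}

\subsection{Concentration of the minimizers}
For small \(\eps\), choose a Lebesgue point \(y_\eps\) of \(v_\eps\) with \(v_\eps(y_\eps) \ge \frac12\norm{v_\eps}_\infty\). By lemma~\ref{lemUniform} and \eqref{eqPsi}, we can take it in \(\Lambda_\eps\). We set \(a_\eps = \eps y_\eps \in \Lambda\).

\begin{proposition}[Concentration]\label{propConcentration}
For every \(\rho > 0\),
\begin{equation}\label{eqConcV}
\begin{gathered}
 \lim_{\eps\to0} V(a_\eps) = m, \qquad
 \liminf_{\eps\to0}\int_{B_\rho(y_\eps)} v_\eps^2 > 0,\\
 \lim_{\substack{R\to\infty\\ \eps\to0}}\norm{v_\eps}_{L^\infty(\R^N\setminus B_R(y_\eps))} = 0.
\end{gathered}
\end{equation}
Furthermore,
\begin{equation}\label{eqSmallRiesz}
 \lim_{\eps\to0}\norm{I_\alpha\ast v_\eps^p}_{L^\infty(\R^N\setminus U_\eps)} = 0.
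\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eqMean} and lemma~\ref{lemUniform}, the mean of \(v_\eps\) on \(B_\rho(y_\eps)\) is at least \(c - C\rho^2\). This gives the second assertion of \eqref{eqConcV} for small \(\rho\), hence for all \(\rho\).

Let \(\eps_n \to 0\) and \(R_n \to \infty\) be arbitrary. It suffices to prove the other two assertions of \eqref{eqConcV} along a subsequence. Write
\[
 v_n = v_{\eps_n}(y_{\eps_n} + \cdot), \qquad \tilde v_n = \tilde v_{\eps_n}(y_{\eps_n} + \cdot).
\]
By lemma~\ref{lemEnergy}, we may assume that \(a_{\eps_n} \to a_* \in \bar\Lambda\) and that \(\tilde v_n \to v_*\) weakly in \(H^1(\R^N)\) and almost everywhere, with \(\norm{v_*}_* \le 1\). The functions \(v_n\) are uniformly bounded and also converge to \(v_*\) almost everywhere. The first paragraph thus shows that \(v_* \ne 0\).

For \(0 \le \varphi \in C^\infty_c(\R^N)\), inequality \eqref{eqO} reads
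\[
 \int_{\R^N} v_n\bigl(-\Delta\varphi + V(a_{\eps_n} + \eps_n\,\cdot)\varphi\bigr) \le \lambda_{\eps_n}\int_{\R^N}(I_\alpha\ast v_n^p)\,v_n^{p-1}\varphi.
\]
The sequence \((v_n^p)\) is bounded in \(L^{2N/(N+\alpha)}\) and converges almost everywhere, hence weakly. By \eqref{eqHLS}, \(I_\alpha\ast v_n^p \to I_\alpha\ast v_*^p\) weakly in \(L^{2N/(N-\alpha)}\). By dominated convergence, \(v_n^{p-1}\varphi \to v_*^{p-1}\varphi\) strongly in \(L^{2N/(N+\alpha)}\), and the left-hand side converges as well. Therefore
\[
 \int_{\R^N}\nabla v_*\cdot\nabla\varphi + V(a_*)v_*\varphi \le S\int_{\R^N}(I_\alpha\ast v_*^p)\,v_*^{p-1}\varphi.
\]
Both sides are continuous in \(\varphi \in H^1(\R^N)\), so we may take \(\varphi = v_*\). By the definition of \(S\),
\begin{equation}\label{eqKey}
 \norm{v_*}_*^2 + \bigl(V(a_*) - m\bigr)\norm{v_*}_2^2 \le S\,\D(v_*) \le \norm{v_*}_*^{2p}.
\end{equation}
Since \(V(a_*) \ge m\) and \(0 < \norm{v_*}_* \le 1\), this forces \(V(a_*) = m\) and \(\norm{v_*}_* = 1\).

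The first equality is the first assertion of \eqref{eqConcV}. By the second and lemma~\ref{lemEnergy}, \(\tilde v_n \to v_*\) strongly in \(H^1(\R^N)\), so \(v_n \to v_*\) in \(L^q(\R^N)\) by \eqref{eqTail}. For each fixed \(r > 0\), inequality \eqref{eqMean} now gives
\[
 \norm{v_n}_{L^\infty(\R^N\setminus B_{R_n})} \le Cr^{-\frac Nq}\norm{v_n}_{L^q(\R^N\setminus B_{R_n-r})} + Cr^2 = o(1) + Cr^2.
\]
As \(r\) is arbitrary, \eqref{eqConcV} is proved.

Finally, \(V(a_\eps) \to m\) implies \(\dist(a_\eps,M) \to 0\), so that \(\dist(y_\eps,\R^N\setminus U_\eps) \to \infty\). For fixed \(r\), the first term on the right of \eqref{eqRiesz}, with \(v = v_\eps\), therefore tends to \(0\) uniformly in \(y \notin U_\eps\). The second term is at most \(Cr^{-(N-\alpha)/2}\). Letting \(r \to \infty\), we obtain \eqref{eqSmallRiesz}.
\end{proof}

\section{Back to the Choquard equation}

\subsection{Absence of contact}

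\begin{proposition}[The obstacle is not touched]\label{propNoContact}
For small \(\eps\), one has \(v_\eps \le \psi_\eps/2\) in \(\R^N\).
\end{proposition}

\begin{proof}
We claim that, for small \(\eps\), the right-hand side of \eqref{eqO} satisfies
\begin{equation}\label{eqBarrier}
 f_\eps \le \tfrac12\bigl(-\Delta\psi_\eps + V_\eps\psi_\eps\bigr) \quad\text{in \(\R^N\setminus U_\eps\)}.
\end{equation}

Consider first the set \(\Lambda_\eps\setminus U_\eps\). From \(\log\psi_\eps(y) = \eps^{-1/2}(2\eta(\eps y) - 1) + \log w(\eps y)\) we get, uniformly on this set,
\[
 \frac{\Delta\psi_\eps}{\psi_\eps} = \Delta\log\psi_\eps + \abs{\nabla\log\psi_\eps}^2 = O(\eps).
\]
So \(-\Delta\psi_\eps + V_\eps\psi_\eps \ge (m - C\eps)\psi_\eps\) there. Since \(p \ge 2\), lemma~\ref{lemUniform} gives \(v_\eps^{p-1} \le Cv_\eps \le C\psi_\eps\), and then \(f_\eps \le o(1)\psi_\eps\) by \eqref{eqSmallRiesz}. Thus \eqref{eqBarrier} holds on \(\Lambda_\eps\setminus U_\eps\).

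Next let \(x = \eps y \notin \Lambda\), so that \(\dist(x,\supp\eta) \ge c(1+\abs{x})\). The function \(\tilde v_\eps\) is supported in \(\eps^{-1}\supp\eta\) and is bounded in \(L^p(\R^N)\). Hence
\[
 (I_\alpha\ast\tilde v_\eps^p)(y) \le \frac{C\eps^{N-\alpha}}{(1+\abs{x})^{N-\alpha}} \le C\eps^{N-\alpha}(I_\alpha\ast w^p)(x),
\]
where the last inequality comes from the contribution of \(B_1\) to \(I_\alpha\ast w^p\). By \eqref{eqTail} and a change of variable,
\[
 \bigl(I_\alpha\ast(v_\eps - \tilde v_\eps)^p\bigr)(y) \le C\tau_\eps^p\eps^{-\alpha}(I_\alpha\ast w^p)(x) \le C\eps^{N-\alpha}(I_\alpha\ast w^p)(x).
\]
Together with \(v_\eps(y) \le \tau_\eps w(x)\), these two bounds give
\[
 f_\eps(y) \le C\eps^{N-\alpha}\tau_\eps^{p-1}(I_\alpha\ast w^p)(x)\,w(x)^{p-1}.
\]
By \((w_2)\) with \(\kappa = 2C\), this is at most
\[
 \tfrac12\tau_\eps\bigl(-\eps^2\Delta w + Vw\bigr)(x) = \tfrac12\bigl(-\Delta\psi_\eps + V_\eps\psi_\eps\bigr)(y),
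\]
and the claim is proved.

For \(\delta > 0\), let \(\varphi = (v_\eps - \frac12\psi_\eps - \delta)_+\). This is a test function, because \(v_\eps \le \psi_\eps\) and \(\psi_\eps\) vanishes at infinity. For small \(\eps\), independently of \(\delta\), it vanishes on \(U_\eps\), where \(v_\eps \le C\) and \(\psi_\eps \ge c/\tau_\eps\). By \eqref{eqO} and \eqref{eqBarrier},
\[
 \int_{\R^N}\abs{\nabla\varphi}^2 \le \int_{\R^N}\nabla\bigl(v_\eps - \tfrac12\psi_\eps\bigr)\cdot\nabla\varphi + V_\eps\bigl(v_\eps - \tfrac12\psi_\eps\bigr)\varphi \le 0.
\]
Hence \(\varphi = 0\), and we let \(\delta \to 0\).
\end{proof}

\subsection{Construction of the profile}

\begin{proposition}[Construction of the profile]\label{propProfile}
Under the assumptions of theorem~\ref{thmLinear} or of theorem~\ref{thmSuperlinear}, there are \(\mu > 0\) and \(\ell \ge 1\) such that
\[
 w = h^{-\mu}, \qquad\text{where}\quad h(x) = \bigl(\ell^2 + \abs{x}^2\bigr)^{1/2},
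\]
satisfies \((w_1)\) and \((w_2)\).
\end{proposition}

\begin{proof}
We shall always take \(\mu q > N\) and \(\mu p \ne N\). Then \((w_1)\) holds, and \(\mu p > \frac{N+\alpha}{2} > \alpha\). Differentiation gives
\begin{equation}\label{eqLaplace}
 -\Delta w = \mu\bigl(N\ell^2 + (N-2-\mu)\abs{x}^2\bigr)h^{-4}w, \qquad\text{so}\quad \abs{\Delta w} \le Ch^{-2}w.
\end{equation}
The function \(h\) is \(1\)-Lipschitz. Thus \(h(z) \ge h(x)/2\) if \(\abs{x-z} \le h(x)/2\), while \(\abs{x-z} \ge \frac13\max(h(x),h(z))\) for all other \(z\). It follows that
\[
\begin{split}
 (I_\alpha\ast w^p)(x) &\le Ch(x)^{\alpha-\mu p} + Ch(x)^{\alpha-N}\int_{B_{h(x)}} h^{-\mu p} + C\int_{\R^N\setminus B_{h(x)}} h^{\alpha-N-\mu p}\\
 &\le Ch(x)^{\alpha-\min(\mu p,N)},
\end{split}
\]
and therefore
\begin{equation}\label{eqGamma}
 (I_\alpha\ast w^p)\,w^{p-1} \le Ch^{-\gamma}w, \qquad \gamma = \min(\mu p,N) + \mu(p-2) - \alpha.
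\end{equation}

In the first two cases below, \(p > 2\) or \(\alpha < N-2\), so that \(\eps^{N-\alpha}\tau_\eps^{p-2} = o(\eps^2)\). In view of \eqref{eqGamma}, property \((w_2)\) then follows from
\begin{equation}\label{eqSufficient}
 \gamma \ge 2 \qquad\text{and}\qquad -\eps^2\Delta w + Vw \ge c\,\eps^2h^{-2}w \quad\text{for small \(\eps\)}.
\end{equation}

\begin{case}
\(N \ge 3\) and \((p-1)(N-2) > \max(\alpha,1+\frac\alpha2)\).
\end{case}
This is the first alternative of theorem~\ref{thmSuperlinear}. It also covers theorem~\ref{thmLinear}(b), where \(1 + \frac\alpha2 < \frac N2 \le N-2\). At \(\mu = N-2\) we have
\[
 \gamma = \min\bigl(2(p-1)(N-2) - \alpha,\ (p-1)(N-2) + 2 - \alpha\bigr) > 2,
\]
and \(\mu q > N\) because \(2p(N-2) > 2N - 2 + \alpha > N + \alpha\). Both strict inequalities persist for some \(\mu < N-2\) with \(\mu p \ne N\). With this \(\mu\) and \(\ell = 1\), formula \eqref{eqLaplace} gives \(-\Delta w \ge \mu(N-2-\mu)h^{-2}w\), and \eqref{eqSufficient} holds.

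\begin{case}
\(\liminf_{\abs{x}\to\infty} V(x)\abs{x}^2 > 0\), and either \(p > 2\) or \(\alpha < N-2\).
\end{case}
This covers the second alternative of theorem~\ref{thmSuperlinear} and theorem~\ref{thmLinear}(c). Take \(\mu \ge N\) so large that \(\gamma = N - \alpha + \mu(p-2) \ge 2\). Choose \(R\) such that \(V(x) \ge c\abs{x}^{-2}\) outside \(B_R\), and then \(\ell \ge 1\) with \(N\ell^2 > (\mu+2)R^2\). By \eqref{eqLaplace}, \(-\Delta w \ge ch^{-2}w\) in \(B_R\), whereas \(-\eps^2\Delta w + Vw \ge (c - C\eps^2)h^{-2}w\) outside \(B_R\). So \eqref{eqSufficient} holds again.

\begin{case}
\(p = 2\), \(\alpha \ge N-2\) and \(\inf_{x\in\R^N} V(x)(1+\abs{x}^{N-\alpha}) > 0\).
\end{case}
This is theorem~\ref{thmLinear}(a). Take \(\mu = N\) and \(\ell = 1\). Then \(\gamma = N - \alpha \le 2\) and \(V \ge ch^{-\gamma}\), so \eqref{eqLaplace} yields
\[
 -\eps^2\Delta w + Vw \ge (c - C\eps^2)h^{-\gamma}w.
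\]
Since \(\eps^{N-\alpha} \to 0\), property \((w_2)\) follows from \eqref{eqGamma}.
\end{proof}

\subsection{Proof of the existence theorems}

\begin{proof}[Proof of theorems~\ref{thmLinear} and \ref{thmSuperlinear}]
Take the profile of proposition~\ref{propProfile} and let \(\eps\) be small. By propositions~\ref{propExistence} and \ref{propNoContact},
\[
 -\Delta v_\eps + V_\eps v_\eps = f_\eps = \lambda_\eps(I_\alpha\ast v_\eps^p)\,v_\eps^{p-1} \quad\text{in \(\R^N\)}.
\]
Testing against \(\abs{\varphi}\) gives \(\norm{f_\eps\varphi}_1 \le \norm{v_\eps}_\eps\norm{\varphi}_\eps\) for \(\varphi \in C^\infty_c(\R^N)\). The weak formulation thus extends to all \(\varphi \in E_\eps\). Also \(\D(v_\eps) < \infty\), since \(v_\eps \in L^q(\R^N)\).

The Laplacian of \(v_\eps\) is locally bounded, so \(v_\eps\) is continuous. As \(v_\eps \ge 0\) and \(v_\eps \ne 0\), the strong maximum principle \cite[theorem 8.19]{GT} shows that \(v_\eps > 0\). By homogeneity and scaling,
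\[
 u_\eps(x) = \lambda_\eps^{\frac{1}{2p-2}}\,v_\eps(x/\eps)
\]
is a positive solution of \eqref{eqP} in \(H^1_V(\R^N)\), with finite energy. Since \(\lambda_\eps \to S > 0\), the properties \eqref{eqConc} follow from \eqref{eqConcV}.
\end{proof}

\section{Nonexistence of positive solutions}\label{sectNonexistence}

This section is independent of the existence proof. Following the method of \cite{MVSLiouville}, we combine a lower bound on the solution with the positivity of a quadratic form. Here a solution is any \(u \in H^1_{\mathrm{loc}}(\R^3)\) with \((I_\alpha\ast u^2)u \in L^1_{\mathrm{loc}}(\R^3)\) that satisfies \eqref{eqP} in the sense of distributions. By mollification, the equation can be tested against every bounded, compactly supported function in \(H^1(\R^3)\).

\begin{proof}[Proof of theorem~\ref{thmNonexistence}]
Suppose that \(u\) is a positive solution. In this proof the constants may depend on \(\eps\) and \(u\). Since \(-\eps^2\Delta u + Vu \ge 0\), the weak Harnack inequality \cite[theorem 8.18]{GT} shows that \(u\) is locally bounded away from \(0\).

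Let \(\sigma = \alpha/4\) and \(g(x) = \abs{x}^{-1-\sigma}\). Outside a large ball \(B_R\),
\[
 -\eps^2\Delta g + Vg = \Bigl(V - \frac{\eps^2\sigma(1+\sigma)}{\abs{x}^2}\Bigr)g \le 0.
\]
Choose \(c > 0\) with \(u \ge cg\) on \(B_{2R}\setminus B_R\). For \(\delta > 0\), let \(\varphi = (cg - u - \delta)_+\) outside \(B_R\) and \(\varphi = 0\) in \(B_R\). Testing the inequalities for \(g\) and \(u\) against \(\varphi\) gives \(\int\abs{\nabla\varphi}^2 \le 0\). Hence \(u \ge cg\) outside \(B_R\). Integrating over \(B_{\abs{x}/2}(x)\), we deduce that
\[
 (I_\alpha\ast u^2)(x) \ge c\abs{x}^{\alpha-2-2\sigma} = c\abs{x}^{\frac\alpha2-2} \qquad\text{for \(\abs{x} \ge 2R\)}.
\]

For \(\zeta \in C^\infty_c(\R^3)\) we have \(\nabla u\cdot\nabla(\zeta^2/u) \le \abs{\nabla\zeta}^2\). Testing \eqref{eqP} against \(\zeta^2/u\) therefore yields
\[
 \eps^{-\alpha}\int_{\R^3}(I_\alpha\ast u^2)\,\zeta^2 \le \int_{\R^3}\eps^2\abs{\nabla\zeta}^2 + V\zeta^2.
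\]
Take \(\zeta = \zeta_1(\cdot/T)\), with a fixed nonzero \(\zeta_1 \in C^\infty_c(B_2\setminus\bar B_1)\). We obtain \(cT^{1+\alpha/2} \le CT\) for all large \(T\), which is impossible.
\end{proof}

\section{Concluding remarks}

\subsection{Further information on the solutions}
Equality holds throughout \eqref{eqKey}, so \(v_*\) attains the infimum \(S\). Along subsequences, the functions \(u_\eps(a_\eps + \eps\,\cdot)\) thus converge in \(L^q(\R^N)\) to an optimizer for \(S\). The existence of such an optimizer, that is, of a groundstate of the limiting equation, is a by-product of the proof. The constraint also gives the bound \(u_\eps \le Ce^{-1/\sqrt\eps}\,w\) outside \(\Lambda\).

\subsection{Scope of the method}
The argument applies to any continuous \(V \ge 0\) that has a potential well and admits a profile with \((w_1)\) and \((w_2)\). It uses the homogeneity of the nonlinearity to remove the multiplier \(\lambda_\eps\), and it uses \(p \ge 2\) to prove \eqref{eqBarrier}. It therefore does not recover the results of \cite{CT} on general nonlinearities or on the range \(p < 2\).

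\end{document}
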